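\documentclass[10pt, final, twocolumn, journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\vzero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A calculus proof of the solution uniqueness conditions in $\ell_1$ minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Zhang, Yin, and Cheng on basis pursuit and three related $\ell_1$ models with a strictly convex loss. The theorem says that a solution with support $I$ and signs $s$ is unique exactly when the columns of $A_I$ are independent and some $y$ satisfies $A_I^Ty=s$ and $\|A_{I^c}^Ty\|_\infty<1$. The difficulty is to produce $y$, and earlier proofs do so through duality, separation, or polyhedral convex analysis. Here $A^Ty$ is the gradient of $s^Th_I+\sum_{i\notin I}\sqrt{1+h_i^2}$ at its minimizer over the null space of $A$. The strict inequality holds because the slope of $\sqrt{1+t^2}$ always lies in $(-1,1)$. One midpoint argument then covers the other three models. The proof needs neither a rank assumption on $A$ nor a differentiable loss.
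\end{abstract}

\begin{IEEEkeywords}
basis pursuit, Lasso, solution uniqueness, dual certificate, smoothing
\end{IEEEkeywords}

\section{Introduction}
Fix $A\in\RR^{m\times n}$, $b\in\RR^m$, a function $f:\RR^m\to\RR$, and scalars $\lambda,\sigma,\tau>0$. We consider basis pursuit,
\begin{subequations}\label{eq:all}
\begin{equation}\label{eq:bp}
\min\|x\|_1\quad\text{s.t.}~Ax=b,
\end{equation}
together with the three models
\begin{align}
\label{eq:qpa}
&\min f(Ax-b)+\lambda \|x\|_1,\\
\label{eq:qpb}
&\min \|x\|_1\quad\text{s.t.}~f(Ax-b)\leq \sigma,\\
\label{eq:qpc}
&\min f(Ax-b)\quad\text{s.t.}~\|x\|_1\leq \tau,
\end{align}
\end{subequations}
all in the variable $x\in\RR^n$. Taking $f=\frac12\|\cdot\|_2^2$ gives the Lasso and basis pursuit denoising.

These models determine a signal, or a set of features, only when they have a single solution. Zhang, Yin, and Cheng \cite{ZYC} showed that one condition decides this for all four. The purpose of this paper is to prove their theorem by elementary means. We take the following facts for granted, and nothing deeper: a continuous function attains its minimum on a nonempty compact set; the gradient of a smooth function at a minimizer over a subspace is orthogonal to that subspace; $(\ker A)^\perp$ is the range of $A^T$; and a real-valued convex function on $\RR^n$ is continuous, and its local minimizers are global.

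We write $a_i$ for column $i$ of $A$. For $I\subseteq\{1,\ldots,n\}$ with complement $I^c$, the symbols $A_I$ and $x_I$ denote the columns of $A$ and the entries of $x$ indexed by $I$. An empty vector has norm $0$, and an empty family of columns is independent.

Problem \eqref{eq:bp} requires no hypotheses. For the others we use two.
\begin{assumption}\label{as:f}
In \eqref{eq:qpa}--\eqref{eq:qpc}, the loss $f$ is strictly convex.
\end{assumption}
\begin{assumption}\label{as:tau}
In \eqref{eq:qpc}, every minimizer of $f(Ax-b)$ over all of $\RR^n$ has $\|x\|_1\ge\tau$.
\end{assumption}
Together they form Assumption 3 of \cite{ZYC}. The other two assumptions made there, that $A$ has full row rank and that all four problems have solutions, will not be used.

The criterion depends on a vector $x^*\in\RR^n$ only through $I:=\supp(x^*)$ and $s:=\sign(x^*_I)$.
\begin{condition}\label{cond}
Both of the following are true:
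\begin{enumerate}
\item the columns of $A_I$ are linearly independent;
\item some $y\in\RR^m$ satisfies $A_I^Ty=s$ and $\|A_{I^c}^Ty\|_\infty<1$.
\end{enumerate}
\end{condition}
We call such a $y$ a \emph{certificate}. The main theorem of \cite{ZYC} is the following.
\begin{theorem}[Solution uniqueness]\label{thm:unique}
Let $x^*$ solve one of the problems \eqref{eq:bp}--\eqref{eq:qpc}, and let Assumptions \ref{as:f} and \ref{as:tau} hold where they apply. That problem has no other solution if and only if Condition \ref{cond} holds.
\end{theorem}
For basis pursuit, it is enough to know that $x^*$ is feasible. This version also appears in \cite{ZYC}.
\begin{theorem}[Basis pursuit]\label{thm:bp}
Let $Ax^*=b$. The solution set of \eqref{eq:bp} is $\{x^*\}$ if and only if Condition \ref{cond} holds.
\end{theorem}
Section \ref{sc:proofs} proves both theorems. Section \ref{sc:test}, which the proofs do not need, turns the construction into a test.

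\subsection{Related works}
For basis pursuit, the sufficiency of Condition \ref{cond} is due to Fuchs \cite{Fu}; see also Tropp \cite{Tr}. We reproduce the standard argument. Necessity results that precede \cite{ZYC} include \cite{CRT,Pl,GHS}.

The known proofs of necessity differ mainly in where they get the certificate. Work \cite{ZYC} applies strong duality of linear programming twice, first to get a dual solution and then to get a perturbation of it, and it separates two cases to make the inequalities strict. Zhao \cite{Zh} quotes the existence of strictly complementary solutions of a linear program. Foucart and Rauhut \cite[Sec.~4.4]{FR} start from the null-space inequality \eqref{eq:nsp} below and use a separating hyperplane. J{\o}rgensen, Kruschel, and Lorenz \cite{JKL} start from the same inequality and use duality for an auxiliary $\ell_\infty$ problem. Our proof follows these last two as far as \eqref{eq:nsp} and part 1 of Condition \ref{cond}.

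The works closest in aim are \cite{Gi} and \cite{MS}. Gilbert \cite{Gi} gives a short proof for basis pursuit, removes the rank assumption, and extends the result to polyhedral gauges. As summarized in \cite{MS}, his tools include the fact that a polyhedral convex function has a unique minimizer at a point exactly when $\vzero$ is interior to its subdifferential there. Mousavi and Shen \cite{MS} treat piecewise affine regularizers in all four models, taking strictly convex losses to be $C^1$. They use a theorem of the alternative, which they deduce from strong duality. More recently, \cite{FNP,NPVV} characterize uniqueness for general convex regularizers by a cone condition, starting from a dual solution supplied by subdifferential calculus.

Some of these arguments are brief, but each relies on a theorem that already asserts the existence of a dual vector. The simplification here is that no such theorem is quoted or reproved. One minimization, with no parameter to choose and no cases, gives the vector $y$ and the strict inequality together.

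Reading multipliers off the gradient of a smooth function is a classical device. It is used with the log-sum-exp function to prove the theorems of Gordan and Stiemke \cite[Sec.~2.2 and its exercises]{BL}, and those proofs suggested ours. The function $\sqrt{1+t^2}$ is likewise a familiar substitute for $|t|$. We are not aware of an earlier proof of Theorem \ref{thm:unique} along these lines. The statement of Lemma \ref{lem} is from \cite{ZYC} (see \cite{Ti} for the Lasso), where it takes an auxiliary lemma and a separate argument for each model.

\section{Proofs of Theorems \ref{thm:unique} and \ref{thm:bp}}\label{sc:proofs}
We begin with Theorem \ref{thm:bp}. We then show that any two solutions of one model have the same image under $A$ and the same $\ell_1$ norm, which reduces Theorem \ref{thm:unique} to Theorem \ref{thm:bp}.

\begin{IEEEproof}[Proof of Theorem \ref{thm:bp}]
``$\Longleftarrow$''. Put $p=A^Ty$, and suppose that $Ax=b$ and $\|x\|_1\le\|x^*\|_1$. Since $p^Tx=y^Tb=p^Tx^*=\|x^*\|_1$,
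\[
\sum_{i=1}^n\big(|x_i|-p_ix_i\big)=\|x\|_1-\|x^*\|_1\le0 .
\]
No term is negative, because $|p_i|\le1$, so every term is zero. For $i\notin I$ we have $|p_i|<1$, which forces $x_i=0$. Hence $A_Ix_I=A_Ix_I^*$, and independence gives $x=x^*$.
\medskip

\noindent``$\Longrightarrow$''. For $h\in\RR^n$, define
\begin{align*}
g(h)&:=s^Th_I+\sum_{i\notin I}|h_i|,\\
G(h)&:=s^Th_I+\sum_{i\notin I}\sqrt{1+h_i^2}.
\end{align*}
For each $h$ and all small $t>0$, the vector $x^*+th$ has signs $s$ on $I$, so $\|x^*+th\|_1=\|x^*\|_1+t\,g(h)$. As $x^*$ is the only solution,
\begin{equation}\label{eq:nsp}
g(h)>0\quad\text{for every nonzero}~h\in\ker A .
\end{equation}
If $h$ is supported in $I$, then $g(-h)=-g(h)$. By \eqref{eq:nsp}, no nonzero such $h$ lies in $\ker A$. This is part 1 of Condition \ref{cond}.

By \eqref{eq:nsp} and compactness, there is $c>0$ such that $g\ge c$ on the unit vectors of $\ker A$. Scaling gives $G(h)\ge g(h)\ge c\|h\|_2$ on $\ker A$, so the smooth function $G$ attains its minimum over $\ker A$ at some $\bar h$. The gradient $\nabla G(\bar h)$ is orthogonal to $\ker A$, and therefore equals $A^Ty$ for some $y$. Entry by entry,
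\begin{equation}\label{eq:cert}
a_i^Ty=\begin{cases}
s_i,& i\in I,\\[2pt]
\bar h_i\big/\sqrt{1+\bar h_i^2}\ \in(-1,1),& i\notin I,
\end{cases}
\end{equation}
which is part 2.
\end{IEEEproof}

\begin{lemma}\label{lem}
Under Assumptions \ref{as:f} and \ref{as:tau}, if $x$ and $x^*$ solve the same problem in \eqref{eq:all}, then $Ax=Ax^*$ and $\|x\|_1=\|x^*\|_1$.
\end{lemma}
\begin{IEEEproof}
This is clear for \eqref{eq:bp}. For the other problems, write $F(u)=f(Au-b)$ and suppose $Ax\ne Ax^*$. By strict convexity of $f$, the midpoint $z=(x+x^*)/2$ satisfies
\[
F(z)<\frac{F(x)+F(x^*)}{2},\qquad
\|z\|_1\le\frac{\|x\|_1+\|x^*\|_1}{2}.
\]
The last average is positive, since $x\ne x^*$, and $F$ is continuous. So both inequalities hold strictly with $tz$ in place of $z$, for $t<1$ close to $1$. In each of \eqref{eq:qpa}--\eqref{eq:qpc}, this makes $tz$ a feasible point with objective below the optimal value, which is impossible. Thus $Ax=Ax^*$.

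In \eqref{eq:qpa} and \eqref{eq:qpb}, equality of the objective values now gives $\|x\|_1=\|x^*\|_1$. In \eqref{eq:qpc}, a solution of norm less than $\tau$ would be a local, hence global, minimizer of $F$ on $\RR^n$. Assumption \ref{as:tau} excludes this, so both norms equal $\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:unique}]
The solution set is
\[
S:=\{x: Ax=Ax^*,~\|x\|_1\le\|x^*\|_1\}.
\]
Indeed, every point of $S$ is feasible and no worse than $x^*$, and every solution lies in $S$ by Lemma \ref{lem}. Theorem \ref{thm:bp}, with $Ax^*$ in place of $b$, says that $S=\{x^*\}$ if and only if Condition \ref{cond} holds.
\end{IEEEproof}

\begin{remark}
Necessity uses only that the points of $S$ are solutions. It therefore holds without Assumptions \ref{as:f} and \ref{as:tau}, even for a nonconvex $f$. If Assumption \ref{as:tau} alone is dropped, the first paragraph of the proof of Lemma \ref{lem} shows that \eqref{eq:qpc} has solution set $\{x:Ax=Ax^*,~\|x\|_1\le\tau\}$. Uniqueness is then equivalent to Condition \ref{cond} when $\|x^*\|_1=\tau$, and to $\ker A=\{\vzero\}$ when $\|x^*\|_1<\tau$.
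\end{remark}

\section{Testing uniqueness and computing certificates}\label{sc:test}
The certificate \eqref{eq:cert} came from the smooth convex problem
\begin{equation}\label{eq:test}
\min G(h)\quad\text{s.t.}~Ah=\vzero,
\end{equation}
which depends only on $A$, $I$, and $s$. This problem decides both parts of Condition \ref{cond}.
\begin{corollary}\label{cor}
Part 2 of Condition \ref{cond} holds if and only if \eqref{eq:test} has a solution. Both parts hold if and only if \eqref{eq:test} has exactly one solution.
\end{corollary}
\begin{IEEEproof}
Any solution $\bar h$ yields a certificate through \eqref{eq:cert}. Conversely, let $y$ be a certificate and put $p=A^Ty$. For $h\in\ker A$ we have $p^Th=0$, so
\[
G(h)=\sum_{i\notin I}\Big(\sqrt{1+h_i^2}-p_ih_i\Big).
\]
The right side is strictly convex in $h_{I^c}$ and is at least $(1-\|p_{I^c}\|_\infty)\|h_{I^c}\|_1$. It therefore has exactly one minimizer on the subspace $\{h_{I^c}:h\in\ker A\}$. The solutions of \eqref{eq:test} thus form a translate of $\{h\in\ker A:h_{I^c}=\vzero\}$, which is a single point exactly when part 1 holds.
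\end{IEEEproof}

Work \cite{ZYC} proposes a logarithmic barrier problem in $y$ for the same purpose. There, finding a feasible point with finite objective already amounts to finding a certificate. In \eqref{eq:test}, the objective is finite everywhere and the origin is feasible.

As an illustration, take the Lasso example of \cite{ZYC}, with $f=\frac12\|\cdot\|_2^2$, $\lambda=1$, and
\[
A=\begin{bmatrix}1&0&2\\0&2&-2\end{bmatrix},\qquad
b=\begin{bmatrix}1\\1\end{bmatrix}.
\]
The point $x^*=[0~~1/4~~0]^T$ solves \eqref{eq:qpa}. Its residual is not a certificate, since $A^T(b-Ax^*)=[1~~1~~1]^T$. The null space consists of the vectors $h=t\,[-2~~1~~1]^T$, on which
\[
G(h)=t+\sqrt{1+4t^2}+\sqrt{1+t^2}\ge2|t|.
\]
This strictly convex function of $t$ has exactly one minimizer, so $x^*$ is unique. Numerically the minimizer is $t\approx-0.215$, and \eqref{eq:cert} gives $y\approx[0.395~~0.5]^T$ with $A^Ty\approx[0.395~~1~~{-0.210}]^T$.

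\section{Conclusions}
The uniqueness theorem of \cite{ZYC} follows, for all four models, from one smooth minimization and one midpoint argument. Uniqueness makes the directional derivative of the $\ell_1$ norm positive on the nonzero vectors of $\ker A$. A smooth majorant of that derivative then has a minimizer on $\ker A$, and its gradient there gives the certificate.

\end{document}
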